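# A short proof of the long-tail expansion for the viscous p-system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Baalen, Popović and Wayne expanded small solutions of the viscous p-system, to any order, in self-similar waves with algebraic tails. We give a short, self-contained proof of their theorem, under weaker assumptions on the data. The waves are written in closed form. Each tail is cut off at the opposite characteristic, with a cut-off chosen so that its error cancels the source from the other family. One linear energy estimate then gives both global existence and the remainder bound.

## 1. Introduction

### The theorem

For $z=(a,b)$ and $x\in\mathbb R$, consider

$$a_t=b_x,\qquad b_t=a_x+2b_{xx}+\partial_xh(z),\qquad h(z)=g(z)+2f(z)b_x, \tag{1}$$

with initial data $z_0=(a_0,b_0)$. The nonlinearities are *admissible* in the sense of [1]. That is, $f(0)=g(0)=0$ and $g=Q+\tilde g$, where

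$$Q(z)=c_+(a+b)^2-c_-(a-b)^2+c_3(a+b)(a-b)$$

is an arbitrary quadratic form, and near the origin

$$|f(z)-f(z')|\le C|z-z'|,\qquad |\tilde g(z)-\tilde g(z')|\le C|z-z'|\,(|z|+|z'|)^2 .$$

A *mild solution* is a function, continuous in time with values in $H^1$, that satisfies Duhamel's formula for (1). Equivalently, its Fourier transform solves the transformed system for almost every frequency.

Put $M_\pm=\int(a_0\pm b_0)$, $\gamma_n=2^{-n}$ and $G(\xi)=(4\pi)^{-1/2}e^{-\xi^2/4}$. The leading profiles $g_0^\pm$ are given by

$$\mu_\pm=\int_0^{M_\pm}e^{\mp c_\pm s}\,ds,\qquad \theta_\pm(\xi)=1+c_\pm\mu_\pm\int_{\pm\infty}^{\xi}G,\qquad g_0^\pm=\frac{\mu_\pm G}{\theta_\pm}.$$

The function $\theta_\pm$ is monotone, with limits $1$ at $\pm\infty$ and $e^{\mp c_\pm M_\pm}$ at $\mp\infty$. Also $c_\pm g_0^\pm=(\log\theta_\pm)'$. Hence $g_0^\pm$ is a Schwartz function with integral $M_\pm$. For $n\ge1$ define

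$$F_n(\xi)=\int_0^\infty G(\xi-y)\,y^{\gamma_n-1}dy,\qquad \Phi_n^\pm(\xi)=\frac{F_n(\pm\xi)}{\theta_\pm(\xi)},\qquad g_n^\pm=(\Phi_n^\pm)' . \tag{2}$$

Finally, set $d_0^\pm=1$ and $S_1^\pm=(g_0^\pm)^2$, and define recursively for $n\ge1$

$$d_n^\pm=-2^{-\gamma_n}c_\mp\int_{\mathbb R}S_n^\mp,\qquad S_{n+1}^\pm=2d_n^\pm g_0^\pm g_n^\pm . \tag{3}$$

**Theorem.** *Fix $N\ge1$. There is $\varepsilon_0>0$ such that, if*

$$\|z_0\|_{H^1}+\|z_0\|_{L^1}\le\varepsilon_0\qquad\text{and}\qquad xz_0\in L^1,$$

*then (1) has a unique global mild solution, and*

$$(a\pm b)(x\mp t,t)=\sum_{n=0}^N\frac{d_n^\pm}{(1+t)^{1-2^{-n-1}}}\;g_n^\pm\Big(\frac{x}{\sqrt{1+t}}\Big)+R_\pm(x,t),$$

*where, for a constant $C_N$ depending on the data and all $t\ge0$,*

$$\|R_\pm(t)\|_2\le C_N(1+t)^{-\frac34+2^{-N-2}},\qquad \|\partial_xR_\pm(t)\|_2\le C_N(1+t)^{-\frac54+2^{-N-2}} . \tag{4}$$

*For $n\ge1$, the profile $g_n^\pm$ has Gaussian decay as $\xi\to\mp\infty$, and*

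$$g_n^\pm(\xi)\sim\mp(1-2^{-n})\,|\xi|^{-2+2^{-n}}\qquad\text{as }\xi\to\pm\infty . \tag{5}$$

This contains the main theorem of [1] (Theorem 2 there). That theorem also requires $b_0$ to be small in $H^2$. It assumes $x^2z_0\in L^2$, which implies $xz_0\in L^1$ by Cauchy–Schwarz.

All references to [1] are to the March 2007 arXiv version. Two phrases in its statement need correction.

* The profiles are called independent of the initial data. They depend on the data through $M_\pm$ and only through $M_\pm$, both here and in [1, Proposition 12].
* The tail exponent is printed as $-1+2^{-n-1}$. The exponent proved in [1, Lemma 10 and Proposition 12] is the one in (5).

Both corrections are forced. After rescaling $x=\xi\sqrt{1+t}$, the bound (4) determines the functions $d_n^\pm g_n^\pm$ successively as $L^2$ limits, so no other choice of these terms is possible.

### Previous work

Convergence to the Burgers waves $g_0^\pm$ goes back to Chern and Liu [2] and Kawashima [6]. Liu and Zeng [9] developed the pointwise theory.

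The expansion to all orders is due to van Baalen, Popović and Wayne [1]. Theirs is the only earlier proof I know of in this generality. It has four main parts:

1. a Cauchy theory based on the explicit linear semigroup;
2. a comparison of that semigroup with translated heat kernels;
3. a construction of the profiles by variation of constants and a fixed point;
4. an oscillatory-integral analysis of heat equations with moving sources.

For the barotropic Navier–Stokes equations, Koike [7] proved an expansion with pointwise remainder bounds. Li, Wang, Song and Xu [8] recently reached the limiting rate $t^{-1}\log t$ in $L^\infty$. These works give pointwise information that we do not seek. They need smoother data and pointwise Green function estimates, and their higher waves are defined by a recursion of forced PDEs.

### What is new

* **The cut-off construction of Section 5** replaces part 4. The exponents $2^{-n}$ and the recursion (3) come from one application of the product rule.
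* **Formula (2)** replaces part 3.
* **One linear estimate, Lemma 1, used twice,** replaces the semigroup analysis in parts 1 and 2. We never compute the semigroup, estimate a Duhamel convolution or propagate a spatial weight.

The other tools are classical, and we prove what we need of them. Lemma 1 combines the compensated energy of Umeda, Kawashima and Shizuta [11] with Schonbek's Fourier splitting [10]. Existence uses the standard device of boundedness in a strong norm and contraction in a weak one. Formula (2) comes from linearizing the Cole–Hopf transformation [3, 4], an idea also used in [5, 8]. The derivative correction in (16) has a counterpart in [7].

The energy method also avoids a problem in [1]. There the quasilinear term is handled by estimate (2.6), which bounds $k$ times the $(2,2)$ entry of the semigroup by $Ct^{-1/2}(1+k^2)^{-1/2}$. That bound fails at $t=k^{-2}$ as $k\to\infty$, because the entry tends to $e^{-2}$. We use a time-integrated bound on $b_{xx}$ instead.

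**Conventions.** From now on we write $t$ for $1+t$, so **the data are given at $t=1$**. We may assume $|M_\pm|\le1$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $f$, $g$ and the fixed indices, but not on time or on the data. We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$.

## 2. One linear estimate

We use the $H^1$ norm in self-similar variables and a time average of it:

$$|p|_t^2=t^{1/2}\|p(t)\|_2^2+t^{3/2}\|p_x(t)\|_2^2,\qquad [p]_t^2=t^{-2}\int_1^ts^2|p|_s^2\,ds .$$

Since $\|p\|_\infty^2\le\|p\|_2\|p_x\|_2$, we have

$$\|p\|_\infty\le t^{-1/2}|p|_t,\qquad |pq|_t+\|pq\|_1\lesssim t^{-1/2}|p|_t|q|_t . \tag{6}$$

For $0\le\sigma\le\frac12$ put

$$\|z\|_{X_\sigma}=\sup_t\,t^\sigma\big(|z|_t+[b_x]_t\big),\qquad \|h\|_{Y_\sigma}=\sup_t\,t^\sigma\big(t^{1/2}\|h(t)\|_1+[h]_t\big).$$

The suprema are over $1\le t<T$, with $T=\infty$ unless stated otherwise. No constant depends on $T$. Direct integration gives

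$$\|h\|_{Y_\sigma}\lesssim\sup_t\,t^{\sigma+1/2}\big(|h|_t+\|h(t)\|_1\big). \tag{7}$$

**Lemma 1.** *Let $0\le\sigma<\frac12$, and suppose that*

$$\Lambda=\|z_0\|_{H^1}+\sup_{k\neq0}|k|^{-2\sigma}|\hat z_0(k)|+\|h\|_{Y_\sigma}+\|r\|_{Y_\sigma}+\|r_x\|_{Y_\sigma}<\infty .$$

*Then the solution of*

$$a_t=b_x+r_x,\qquad b_t=a_x+2b_{xx}+h_x,\qquad z(1)=z_0 \tag{8}$$

*is continuous in $H^1$ and satisfies $\|z\|_{X_\sigma}\lesssim\Lambda$.*

*Proof.* Take Fourier transforms and drop the hats. For each $k$, the solution is defined by the linear ODE

$$a'=ikb+ikr,\qquad b'=ika-2k^2b+ikh .$$

Put

$$\omega=\frac{k^2}{1+k^2},\qquad J=\operatorname{Re}(ika\bar b),\qquad E=|z|^2-\frac{J}{1+k^2},\qquad D=\tfrac12\omega|a|^2+k^2|b|^2 .$$

Then $\frac34|z|^2\le E\le\frac54|z|^2$ and $\omega\le\min(1,|k|,k^2)$. Differentiation gives

$$E'=-\omega|a|^2-(4k^2-\omega)|b|^2+2\omega J+\Gamma,\qquad \Gamma=\operatorname{Re}\big(2ik(r\bar a+h\bar b)+\omega(r\bar b-a\bar h)\big).$$

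As $2\omega J\le\frac12\omega|a|^2+2k^2|b|^2$, we get $E'+D\le\Gamma$. We bound $\Gamma$ in two ways.

First, $|\Gamma|\lesssim|k|\sqrt E\,(|h|+|r|)$. Integrating the resulting inequality for $\sqrt E$ gives

$$|z(k,t)|\lesssim\Lambda|k|^{2\sigma}+\Lambda|k|\int_1^ts^{-\sigma-1/2}ds\lesssim\Lambda t^{-\sigma}\qquad\text{if }k^2t\le40 . \tag{9}$$

Second, $|\Gamma|\lesssim\sqrt D\,H$, where $H^2=|h|^2+|r|^2+|kr|^2$. Hence $E'+\frac12D\lesssim H^2$, and so

$$E'+\tfrac15\omega E+\tfrac14k^2|b|^2\lesssim H^2 . \tag{10}$$

Multiply (10) by $m=\lambda^{5/2}(1+\lambda k^2)$, where $\lambda=t+40$, and note that $m'\le4m/\lambda$.

* If $\omega\lambda\ge20$, then $m'E\le\frac15\omega mE$.
* If $\omega\lambda<20$, then $\omega<\frac12$, so $k^2\lambda\le2\omega\lambda<40$. Thus $m'\lesssim t^{3/2}$ and (9) applies.

In both cases,

$$(mE)'+\tfrac14mk^2|b|^2\lesssim mH^2+\Lambda^2t^{3/2-2\sigma}\,\mathbf 1_{\{k^2t\le40\}} .$$

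Integrate in $k$ and in time. Since $\int m|\hat p|^2dk$ is comparable to $t^2|p|_t^2$, we obtain

$$t^2\big(|z|_t^2+[b_x]_t^2\big)\lesssim\Lambda^2+t^2\big([h]_t^2+[r]_t^2+[r_x]_t^2\big)+\Lambda^2\int_1^ts^{1-2\sigma}ds\lesssim\Lambda^2t^{2-2\sigma}.$$

Finally, (10) gives $\sup_{s\le t}E(k,s)\lesssim E(k,1)+\int_1^tH^2$, which is integrable against $(1+k^2)\,dk$. Continuity in $H^1$ follows by dominated convergence. ∎

## 3. Existence and uniqueness

Let $Q(\cdot,\cdot)$ be the symmetric bilinear form of $Q$. We claim that

$$\|Q(z,\tilde z)\|_{Y_\sigma}\lesssim\|z\|_{X_\sigma}\|\tilde z\|_{X_0},\qquad \|h(z)-Q(z)\|_{Y_{1/2}}\lesssim\|z\|_{X_0}^2, \tag{11}$$

the second bound holding when $\delta=\|z\|_{X_0}$ is small.

The first bound follows from (6) and (7). For the second, $h(z)-Q(z)=\tilde g(z)+2f(z)b_x$. Admissibility gives $|\tilde g(z)|\lesssim|z|^3$ and $|\partial_x\tilde g(z)|\lesssim|z|^2|z_x|$. So $|\tilde g(z)|_t+\|\tilde g(z)\|_1\lesssim\delta^3/t$, and (7) applies. Next,

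$$\|f(z)b_x\|_1\lesssim\|z\|_2\|b_x\|_2\le\delta^2/t .$$

Also $|f(z)|_t\lesssim\delta$. Put $I(t)=\int_1^ts^2|b_x|_s^2\,ds\le\delta^2t^2$. Then (6) and an integration by parts give

$$[f(z)b_x]_t^2\lesssim\delta^2t^{-2}\int_1^t\frac{I'(s)}s\,ds\le\frac{2\delta^4}{t}.$$

This proves (11).

**Proposition 2.** *If $\|z_0\|_{H^1}+\|z_0\|_1\le\varepsilon_0$ and $\varepsilon_0$ is small, then (1) has a unique global mild solution, and $\|z\|_{X_0}\lesssim\varepsilon_0$.*

*Proof.* Let $\mathcal X=\{z\in C([1,\infty);L^2):\|z\|_{X_0}\le\delta\}$. For $z\in\mathcal X$, let $\Psi z$ solve (8) with $r=0$ and $h=h(z)$. Lemma 1 and (11) give $\|\Psi z\|_{X_0}\le C_1(\varepsilon_0+\delta^2)$. So $\Psi$ maps $\mathcal X$ to itself if $\delta=2C_1\varepsilon_0$ and $\varepsilon_0$ is small.

By weak lower semicontinuity of the norms, $\mathcal X$ is complete for the metric

$$\operatorname{dist}(z,\tilde z)^2=\sup_t\,t^{-3}\Big(\|(z-\tilde z)(t)\|_2^2+\int_1^t\|b_x-\tilde b_x\|_2^2\,ds\Big).$$

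Write $f(z)b_x-f(\tilde z)\tilde b_x=(f(z)-f(\tilde z))b_x+f(\tilde z)(b_x-\tilde b_x)$. If $z\in\mathcal X$ and $\|\tilde z(t)\|_\infty\le2\delta t^{-1/2}$, admissibility gives

$$\|h(z)-h(\tilde z)\|_2\lesssim\big(\delta t^{-1/2}+\|b_x\|_\infty\big)\|z-\tilde z\|_2+\delta\|b_x-\tilde b_x\|_2 . \tag{12}$$

By (6), $\int_1^ts^3\|b_x\|_\infty^2ds\le I(t)\le\delta^2t^2$. Hence

$$\int_1^t\|h(z)-h(\tilde z)\|_2^2\,ds\lesssim\delta^2t^3\operatorname{dist}(z,\tilde z)^2 .$$

Every solution of (8) with $r=0$ satisfies $\partial_t|\hat z|^2+k^2|\hat b|^2\le|\hat h|^2$. Applied to $\Psi z-\Psi\tilde z$, this gives $\operatorname{dist}(\Psi z,\Psi\tilde z)\lesssim\delta\operatorname{dist}(z,\tilde z)$. So $\Psi$ is a contraction for small $\delta$. Its fixed point $z$ is continuous in $H^1$ by Lemma 1.

Suppose another mild solution $\tilde z$ agrees with $z$ on $[1,t_0]$, where $t_0\ge1$. By continuity, $\|\tilde z(t)\|_\infty\le2\delta t^{-1/2}$ on a longer interval. The contraction estimate holds on that interval, so $\tilde z=z$ there. Uniqueness follows. ∎

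## 4. The waves

**Lemma 3.** *Let $n\ge1$ and $j\ge0$, and let $\Phi(\xi)=\Phi_n^\pm(\pm\xi)$. Then*

$$\Phi^{(j)}(\xi)=O(e^{-\xi^2/8})\quad(\xi\le0),\qquad \partial_\xi^j\big(\Phi(\xi)-\xi^{\gamma_n-1}\big)=O(\xi^{\gamma_n-2-j})\quad(\xi\ge1).$$

*In particular, the assertions of the Theorem about tails hold.*

*Proof.* The factor $1/\theta_\pm(\pm\xi)$ is bounded with all its derivatives. Its difference from $1$ decays rapidly, with all derivatives, as $\xi\to+\infty$. So it suffices to treat $F_n$.

For $\xi\le0\le y$ we have $|G^{(j)}(\xi-y)|\lesssim e^{-(\xi^2+y^2)/8}$, which gives the first bound.

For the second, split $y^{\gamma_n-1}\mathbf 1_{y>0}=\varphi_0+\varphi_1$, with $\varphi_0\in L^1$ supported in $[0,1]$ and $\varphi_1$ smooth. Then $G*\varphi_0$ is Schwartz. The mean value theorem and the inequality $\langle\xi\rangle\le2\langle\xi-y\rangle\langle y\rangle$ give

$$|\varphi_1^{(j)}(\xi-y)-\varphi_1^{(j)}(\xi)|\lesssim\langle\xi\rangle^{\gamma_n-2-j}\langle y\rangle^{j+3}.$$

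Integrate this against $G(y)\,dy$. ∎

Let $\Phi_0^\pm(\xi)=\int_{\pm\infty}^\xi g_0^\pm$, so that $c_\pm\Phi_0^\pm=\log\theta_\pm$. Put

$$\xi_\pm=\frac{x\pm t}{\sqrt t},\qquad P_\pm=\partial_t\mp\partial_x-\partial_x^2,$$

and, for $n\ge0$,

$$U_n^\pm=t^{(\gamma_n-1)/2}\,\Phi_n^\pm(\xi_\pm),\qquad u_n^\pm=\partial_xU_n^\pm=t^{\gamma_n/2-1}g_n^\pm(\xi_\pm).$$

The operator $P_\pm$ is the heat operator in a moving frame. It annihilates $\theta=\theta_\pm(\xi_\pm)$, the heat evolution of a step function. For $n\ge1$ it also annihilates $\theta U_n^\pm=t^{(\gamma_n-1)/2}F_n(\pm\xi_\pm)$, the heat evolution of a one-sided power. Now

$$P_\pm\log\theta=(\theta_x/\theta)^2,\qquad P_\pm(\theta U)=\theta P_\pm U-2\theta_xU_x,\qquad \theta_x/\theta=c_\pm u_0^\pm .$$

Therefore

$$P_\pm U_0^\pm=c_\pm(u_0^\pm)^2,\qquad P_\pm U_n^\pm=2c_\pm u_0^\pm u_n^\pm\quad(n\ge1). \tag{13}$$

If $c_\pm=0$, the first identity holds because $U_0^\pm$ is itself the heat evolution of a step function.

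To count powers of $t$, let $\mathcal O_\alpha$ be the class of smooth functions $p(x,t)$ such that

$$\|\partial_x^jp(t)\|_1\lesssim t^{-\alpha-j/2}\qquad\text{for every }j\ge0 .$$

These classes shrink as $\alpha$ grows. From $\|p\|_\infty\le\|p_x\|_1$ we get

$$\partial_x\mathcal O_\alpha\subset\mathcal O_{\alpha+1/2},\qquad \mathcal O_\alpha\cdot\mathcal O_\beta\subset\mathcal O_{\alpha+\beta+1/2},\qquad |p|_t\lesssim t^{-\alpha}\ \text{ for }p\in\mathcal O_\alpha .$$

By (7), $\mathcal O_{\sigma+1/2}\subset Y_\sigma$ and $\mathcal O_\sigma\times\mathcal O_\sigma\subset X_\sigma$. If $q$ and all its derivatives are integrable, then $t^{-\alpha-1/2}q(\xi_\pm)\in\mathcal O_\alpha$. In particular,

$$u_n^\pm\in\mathcal O_{(1-\gamma_n)/2}.$$

The next lemma describes a wave near the opposite characteristic.

**Lemma 4.**

*(a) Suppose $q$ and all its derivatives are bounded, and are $O(1/|\xi|)$ as $\xi\to\mp\infty$. Then $q(\xi_\mp)u_n^\pm\in\mathcal O_{1/2}$ for $n\ge0$.*

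*(b) If $q$ is Schwartz and $n\ge1$, then $q(\xi_\mp)\big(U_n^\pm-(2t)^{\gamma_n-1}\big)\in\mathcal O_{1/2}$. In particular, $q(\xi_\mp)U_n^\pm\in\mathcal O_0$.*

*Proof.* We take the upper signs; the other case is the mirror image. For $x\le0$ we have $\xi_-\le-\sqrt t$. For $x\ge0$ we have $\xi_+\ge\sqrt t$ and

$$|\partial_x^ju_n^+|\lesssim(x+t)^{-3/2-j}. \tag{14}$$

For $n\ge1$, (14) follows from Lemma 3 and $\gamma_n\le\frac12$. For $n=0$ it holds because $g_0^+$ is Schwartz and $x+t\le\xi_+^2$.

(a) By Leibniz's rule, it suffices to show $\|q^{(i)}(\xi_-)\partial_x^ju_n^+\|_1\lesssim t^{-1/2-j/2}$. On $x\ge0$ use (14). On $x\le0$ use $|q^{(i)}(\xi_-)|\lesssim t^{-1/2}$ and $u_n^+\in\mathcal O_0$.

(b) Let $V=U_n^+-(2t)^{\gamma_n-1}$. Since $dx=\sqrt t\,d\xi_-$, it suffices to show

$$|\partial_x^jV|\lesssim t^{-1-j/2}\langle\xi_-\rangle^2 .$$

For $x\le0$ this holds because $|\partial_x^jV|\lesssim t^{-j/2}$ and $\xi_-^2\ge t$. For $x\ge0$ and $j\ge1$ it follows from (14). For $x\ge0$ and $j=0$, Lemma 3 gives $U_n^+=(x+t)^{\gamma_n-1}+O(t^{-1})$, and

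$$|(x+t)^{\gamma_n-1}-(2t)^{\gamma_n-1}|\le t^{-3/2}|x-t|=t^{-1}|\xi_-| .$$

The last assertion follows since $t^{\gamma_n-1}q(\xi_-)\in\mathcal O_0$. ∎

## 5. Cutting off the tails

The idea is as follows. At the opposite characteristic $x=t$, the tail of $U_n^+$ has height about $(2t)^{\gamma_n-1}$. A cut-off placed there moves with relative speed $2$, so it creates a source of mass proportional to $t^{\gamma_n-1}$. The term $u_0^-u_{n-1}^-$ of the other family sits at the same place and has mass proportional to $t^{\gamma_{n-1}/2-1}$. These powers agree because $\gamma_n=\gamma_{n-1}/2$. We choose the cut-off so that the shapes agree too.

The functions $S_n^\pm$ are Schwartz. For $n\ge1$ define

$$K_n^\pm(\xi)=\pm2^{-\gamma_n}c_\mp\int_{\pm\infty}^\xi S_n^\mp .$$

By (3), $K_n^\pm$ tends rapidly to $d_n^\pm$ at $\mp\infty$ and to $0$ at $\pm\infty$. Set

$$W_\pm=U_0^\pm+\sum_{n=1}^{N+1}K_n^\pm(\xi_\mp)\,U_n^\pm,\qquad w_\pm=\partial_xW_\pm,\qquad u^\pm=\sum_{n=0}^{N+1}d_n^\pm u_n^\pm . \tag{15}$$

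Our approximate solution is $Z=(A,B)$, where

$$A=\tfrac12(w_++w_-),\qquad B=\tfrac12(w_+-w_-)+A_x . \tag{16}$$

From now on, $\sigma=\frac12-2^{-N-2}$.

**Proposition 5.**

*(i) $A\pm B-u^\pm\in\mathcal O_{1/2}$, and $\|Z\|_{X_0}\lesssim\varepsilon_0$.*

*(ii) $Z(\cdot,1)$ is Schwartz and has the same integral as $z_0$.*

*(iii) There are $r,\tilde r\in\mathcal O_{\sigma+1/2}$ such that*

$$A_t=B_x+r_x,\qquad B_t=A_x+2B_{xx}+\partial_x\big(Q(Z)+\tilde r\big).$$

*Proof.* For $n\ge1$, write $K,K',K''$ for $K_n^\pm$ and its derivatives evaluated at $\xi_\mp$.

(i) By Lemma 4,

$$\partial_x(KU_n^\pm)-d_n^\pm u_n^\pm=(K-d_n^\pm)u_n^\pm+t^{-1/2}K'U_n^\pm\in\mathcal O_{1/2}.$$

So $w_\pm-u^\pm\in\mathcal O_{1/2}$. It follows that $w_\pm\in\mathcal O_0$ and $A_x\in\mathcal O_{1/2}$. Since $A\pm B=w_\pm\pm A_x$, the first claim holds.

All these bounds are uniform for $|M_\pm|\le1$. Each term of $W_\pm$ is linear in $g_0^\pm$ or in some $K_n^\pm$, and each of these contains a factor $\mu_+$ or $\mu_-$. As $\mu_\pm=O(\varepsilon_0)$, the $\mathcal O_0$ bounds for $Z$ carry a factor $\varepsilon_0$. This gives the second claim.

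(ii) At fixed $t$, each $KU_n^\pm$ is Schwartz, because $K$ decays rapidly at one end and $U_n^\pm$ at the other. So $w_\pm$ is Schwartz, and $\int(A\pm B)=\int u_0^\pm=M_\pm$.

(iii) Write $\equiv$ for equality modulo $\mathcal O_1$, and put

$$\Sigma_n^\pm=t^{\gamma_n-3/2}S_n^\pm(\xi_\pm)\in\mathcal O_{1-\gamma_n}.$$

Since $\gamma_{n+1}=\gamma_n/2$, we have $\Sigma_1^\pm=(u_0^\pm)^2$ and $\Sigma_{n+1}^\pm=2d_n^\pm u_0^\pm u_n^\pm$.

The product rule and (13) give

$$P_\pm(KU_n^\pm)=2c_\pm u_0^\pm Ku_n^\pm\ \mp\ \frac{2K'}{\sqrt t}\,U_n^\pm\ -\ \frac{K''+\frac12\xi_\mp K'}{t}\,U_n^\pm\ -\ \frac{2K'}{\sqrt t}\,u_n^\pm .$$

By Lemma 4, the last two terms lie in $\mathcal O_1$. By the same lemma, modulo $\mathcal O_1$ we may replace $K$ by $d_n^\pm$ in the first term, and $U_n^\pm$ by $(2t)^{\gamma_n-1}$ in the second. Since $K'=\pm2^{-\gamma_n}c_\mp S_n^\mp(\xi_\mp)$, this yields the key identity

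$$P_\pm(KU_n^\pm)\equiv c_\pm\Sigma_{n+1}^\pm-c_\mp\Sigma_n^\mp .$$

Summing over $n$ and adding $P_\pm U_0^\pm=c_\pm\Sigma_1^\pm$, we get

$$P_\pm W_\pm\equiv c_\pm\sum_{n=1}^{N+2}\Sigma_n^\pm-c_\mp\sum_{n=1}^{N+1}\Sigma_n^\mp . \tag{17}$$

We compare this with $Q(Z)$. Since $u^\pm-u_0^\pm\in\mathcal O_{1/4}$, its square lies in $\mathcal O_1$, so $(u^\pm)^2\equiv\sum_{n=1}^{N+2}\Sigma_n^\pm$. Lemma 4(a) with $q=g_m^-$ gives $u_n^+u_m^-\equiv0$ for all $n,m\ge0$. Hence, by (i),

$$Q(Z)\equiv c_+(u^+)^2-c_-(u^-)^2+c_3u^+u^-\equiv\sum_{n=1}^{N+2}\big(c_+\Sigma_n^+-c_-\Sigma_n^-\big).$$

Together with (17), this shows that

$$\rho_\pm:=P_\pm W_\pm\mp Q(Z)\equiv c_\mp\Sigma_{N+2}^\mp,\qquad\text{so}\qquad\rho_\pm\in\mathcal O_{1-\gamma_{N+2}}=\mathcal O_{\sigma+1/2}.$$

Differentiating the definition of $\rho_\pm$ gives $P_\pm w_\pm=\partial_x(\pm Q(Z)+\rho_\pm)$. Put $r=\frac12(\rho_++\rho_-)$. The half-sum and half-difference of these two equations are

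$$A_t=B_x+r_x,\qquad (B-A_x)_t=A_x+(B-A_x)_{xx}+\partial_x\big(Q(Z)+\tfrac12(\rho_+-\rho_-)\big).$$

Add the $x$-derivative of the first equation to the second. This gives (iii) with

$$\tilde r=\tfrac12(\rho_+-\rho_-)+r_x-A_{xx},$$

which lies in $\mathcal O_{\sigma+1/2}$ because $A_{xx}\in\mathcal O_1$. ∎

## 6. Proof of the Theorem

Proposition 2 gives existence and uniqueness, and Lemma 3 gives the tails. It remains to prove (4).

By Proposition 5(iii), the difference $\zeta=z-Z$ solves (8) with the fluxes

$$-r\qquad\text{and}\qquad Q(\zeta,z+Z)+\big(h(z)-Q(z)\big)-\tilde r .$$

By Proposition 5(ii), $\zeta(1)$ lies in $H^1$, has integral zero, and satisfies $\langle x\rangle\zeta(1)\in L^1$. Therefore

$$|\hat\zeta(k,1)|\le C(z_0)\min(1,|k|)\le C(z_0)|k|^{2\sigma}.$$

On a finite interval $[1,T)$ we have $\|\zeta\|_{X_\sigma}\le T^\sigma\|\zeta\|_{X_0}<\infty$. Lemma 1 and (11) give

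$$\|\zeta\|_{X_\sigma}\le C(z_0)+C\|z+Z\|_{X_0}\|\zeta\|_{X_\sigma}\le C(z_0)+C'\varepsilon_0\|\zeta\|_{X_\sigma}.$$

Here $C'$ depends only on $N$, $f$ and $g$, and $C(z_0)$ is independent of $T$. Choose $\varepsilon_0$ with $C'\varepsilon_0\le\frac12$ and let $T\to\infty$. We obtain $|\zeta|_t\le2C(z_0)t^{-\sigma}$.

In the present time variable, the waves in the Theorem are $u_n^\pm(x\mp1,t)$. We have

* $A\pm B-u^\pm\in\mathcal O_{1/2}$, by Proposition 5(i);
* $u_{N+1}^\pm\in\mathcal O_{(1-\gamma_{N+1})/2}=\mathcal O_\sigma$;
* $u_n^\pm(x,t)-u_n^\pm(x\mp1,t)=\pm\int_0^1\partial_xu_n^\pm(x\mp y,t)\,dy\in\mathcal O_{1/2}$.

Combining these with the bound on $\zeta$ gives

$$\Big|\,a\pm b-\sum_{n=0}^Nd_n^\pm u_n^\pm(\cdot\mp1,t)\Big|_t\le C_Nt^{-\sigma}.$$

By the definition of $|\cdot|_t$ and translation invariance, this is (4). ∎

## 7. Two complements

Neither of these is needed for the Theorem.

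**The rates are sharp.** Suppose $c_+c_-M_+M_-\ne0$. Then $d_1^\pm\ne0$. For $n\ge1$, as $M_\pm\to0$,

$$\pm\mu_\pm^{-1}\int g_0^\pm g_n^\pm\ \longrightarrow\ \int GF_n'=\int_0^\infty(G*G)'(-y)\,y^{\gamma_n-1}dy>0 .$$

So for small data, (3) gives $d_n^\pm\ne0$ for all $n\le N+1$. The Theorem at order $N+1$ then shows that the exponents in (4) cannot be improved.

**If $b_0\in H^2$, as in [1], then $b$ stays in $H^2$.** Let $\tilde z$ be small in $H^1$ and solve (1) with an added source $F\in L^2$. The $L^2$ energy identity and the argument for (12) give

$$\tfrac{d}{dt}\|z-\tilde z\|_2^2\lesssim\big(1+\|b_x\|_\infty^2\big)\|z-\tilde z\|_2^2+\|F\|_2\|z-\tilde z\|_2 .$$

When $b_0\in H^2$ we may take $\tilde z(t)=z_0$ for all $t$. Gronwall's inequality then gives $\|z(1+\eta)-z_0\|_2\le C(z_0)\eta$ for $0\le\eta\le1$. Taking next $\tilde z=z(\cdot+\eta)$ and $F=0$ shows that $z$ is locally Lipschitz in time with values in $L^2$. Since

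$$b_t=\partial_x\big(a+g(z)+2(1+f(z))b_x\big),$$

it follows that $b_x$ is locally bounded in time with values in $H^1$.
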